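\documentclass[a4paper,USenglish]{llncs}
\usepackage{amsmath,amssymb,xspace}
\usepackage[utf8]{inputenc}

\newcommand{\sys}{\mathcal{P}}
\newcommand{\aut}{\mathfrak{U}}
\newcommand{\aja}{\mathfrak{J}}
\newcommand{\chain}{\mathcal{M}}
\newcommand{\ops}{\mathcal{O}}
\newcommand{\Sup}{S^{\uparrow}}
\newcommand{\stay}{\mathit{stay}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\type}{\mathit{type}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\exptime}{\textsc{ExpTime}\xspace}
\newcommand{\expspace}{\textsc{ExpSpace}\xspace}
\newcommand{\twoexp}{\textsc{2ExpTime}\xspace}
\newcommand{\twoexpspace}{\textsc{2ExpSpace}\xspace}

\begin{document}

\title{Almost-Sure Model Checking of Probabilistic Recursive Programs against CaRet is \exptime-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of checking whether a probabilistic pushdown system satisfies a CaRet specification almost surely.
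The problem is \exptime-complete, and comparing the probability of the specification with a threshold is in \expspace.
This improves both known upper bounds by one exponential and matches the bounds for LTL.
The same results hold for every logic with finitely many MSO-definable modalities, for one-way alternating jumping automata with parity acceptance, and thus for Visibly Linear Dynamic Logic.

Our main technical contribution is an algorithm for unambiguous visibly pushdown automata that avoids determinization.
It computes polynomially many procedure executions that represent all others up to affine combinations.
Given the answers to almost-sure termination queries about the system, it solves the qualitative problem in polynomial time.
The quantitative problem for these automata is in \pspace.
\end{abstract}

\section{Introduction}

Probabilistic pushdown automata~\cite{ekm06} and the equivalent recursive Markov chains~\cite{ey09} are the standard models of programs that combine recursion with random choices.
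Their verification against Linear Temporal Logic (LTL) is well understood.
Deciding whether a formula holds almost surely is \exptime-complete, and comparing its probability with a threshold is in \expspace~\cite{ey12}.

LTL, however, cannot relate a call to its return, so it cannot state that a procedure terminates or meets its postcondition.
Logics such as CaRet~\cite{aem04}, NWTL$^+$~\cite{aabeil08}, and Visibly Linear Dynamic Logic (VLDL)~\cite{wz18} can.
Winkler, Gehnen, and Katoen~\cite{wgk23} showed that probabilistic model checking is decidable for CaRet.
They translate the formula into a visibly pushdown automaton and determinize it.
Each stage costs an exponential, which places the qualitative problem in \twoexp and the quantitative one in \twoexpspace.
The best lower bound is the one for LTL, and they left the exact complexity open.

We show that the second exponential is unnecessary.
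Our construction resembles the way in which Weinert and Zimmermann~\cite{wz18}, adapting an idea of Bozzelli~\cite{bozzelli07}, eliminate the stack from the guards of VLDL.
A main copy of an automaton moves along the \emph{steps} of the word, where the stack can be forgotten.
It jumps over each terminating call by guessing the state after the return, and a second copy verifies this one guess.
Thus the complete effect of a call is never computed, whereas determinization has to record it.
We use a similar division of labor for random words.
The main copy corresponds to a finite Markov chain labeled with matrices, and the verifying copies to a grammar that generates these matrices.
The difficulty is that probability one is a statement about all terminating calls, and their effects are too numerous to list.

\subsection{Our contributions}

First, we solve the model checking problem for unambiguous Büchi visibly pushdown automata (Theorem~\ref{thm:unamb}).
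The quantitative problem is in \pspace.
The qualitative problem is polynomial-time Turing equivalent to almost-sure termination, and the termination queries do not depend on the specification.
The reason is that only the affine hull of the effects of calls matters, and this hull is computable in polynomial time.

Second, we deduce that qualitative model checking is \exptime-complete for CaRet and NWTL$^+$, and that quantitative model checking is in \expspace (Theorem~\ref{thm:caret}).
The upper bounds hold for every fixed finite set of MSO-definable modalities, including past ones.

Third, we obtain the same bounds for one-way alternating jumping automata with arbitrary parity conditions, and hence for VLDL (Theorem~\ref{thm:aja}).
We know of no exponential translation of these automata into unambiguous ones.
Instead, we show that their behavior on random words has certificates of polynomial size that can be checked in exponential time.

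\subsection{Related Work}

The closest results are those of Winkler et al.~\cite{wgk23}, who also suggest unambiguous automata as a route to better bounds, and those of Pontiggia, Bartocci, and Chiari~\cite{pbc24}.
The latter obtain \exptime and \expspace bounds for a fragment of the operator precedence logic POTL.
They rely on separated automata, which form a proper subclass of the unambiguous ones, and they list the doubly-exponential bound as the best one for CaRet.

Observing a probabilistic pushdown run at its steps is a known technique~\cite{ekm06,ey12,wgk23}.
For finite Markov chains and unambiguous Büchi automata, Baier et al.~\cite{bkkmw23} give a polynomial-time algorithm.
We use it as a subroutine, and our analysis of components by spectral radii and cuts follows theirs.
Kiefer and Widdershoven~\cite{kw19} speed up that algorithm by means of linear spans.
Computing linear or affine hulls by saturation is known from tree automata~\cite{seidl90} and program analysis~\cite{ms04}.
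What is new here is that such a hull yields a finite chain with the same qualitative behavior as the recursive one.

Building one automaton per MSO-definable modality is an idea of Gastin and Kuske~\cite{gk03}.
Annotating a Markov chain with truth values about its future goes back to Courcoubetis and Yannakakis~\cite{cy95}.
Bustan, Rubin, and Vardi~\cite{brv04} extended it to alternating Büchi automata over finite chains.
Section~\ref{sec:aja} uses such annotations and adds parity conditions, jumps, and recursion.

\section{Preliminaries}

A pushdown alphabet $\Sigma$ is partitioned into calls, returns, and local actions.
In a word $\alpha=\alpha_0\alpha_1\cdots$, calls and returns are matched like brackets, and some may remain unmatched.
A position $k$ is a \emph{step} if no call at a position $i<k$ is matched by a return at a position $j\geq k$.
Position $0$ is a step, and there are infinitely many steps.
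The infix between two consecutive steps is a local action, an unmatched call, an unmatched return, or a \emph{block}, which extends from a call to its matching return.

\paragraph{Visibly Pushdown Automata}
A visibly pushdown automaton (VPA)~\cite{am04} has states $Q$, stack symbols $\Gamma$, and initial states $I$.
Its transitions are of the form $(q,a,q')$ for local actions, $(q,a,q',Y)$ for calls, pushing $Y$, and $(q,a,Y,q')$ for returns, popping $Y$.
On the empty stack, a return uses a transition $(q,a,\bot,q')$.
The state of a run at position $k$ is the one reached after $k$ letters.
A Büchi VPA (BVPA) also has a set $F\subseteq Q$, which accepting runs visit infinitely often.
It is \emph{unambiguous} if every word has at most one accepting run from $I$.
A deterministic parity stair automaton (DPSA)~\cite{lms04} is a deterministic VPA with colored states.
It accepts if the largest color occurring at infinitely many steps is even.

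We use the following BVPA, called the \emph{marker}.
Its states are $0$ and $1$, where $0$ is initial and accepting.
On a call, it may declare the call matched, push its current state, and enter state $1$.
In state $0$ it may instead declare the call unmatched, push a symbol that cannot be popped, and stay in $0$.
On a return, it enters the state that it pops.
Local actions and returns on the empty stack leave the state unchanged.
A wrong declaration either blocks the run or keeps it in state $1$ forever.
Hence every word has exactly one accepting run, and that run is in state $0$ exactly at the steps.

\paragraph{Probabilistic Visibly Pushdown Automata}
A pVPA $\sys$~\cite{wgk23} has a finite set $S$ of states, an initial state $s_I$, a nonempty stack alphabet, and a labeling $\ell\colon S\to\Sigma$.
If $\ell(s)$ is local, then $s$ has a distribution over successor states.
If $\ell(s)$ is a call, then it has a distribution over pairs of a successor and a symbol to be pushed.
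If $\ell(s)$ is a return, then it has a distribution over successors for each popped symbol, and one for the empty stack.
Probabilities are rational, and transitions are the choices of positive probability.
Every recursive Markov chain can be read as a pVPA.
The \emph{trace} of a run is its sequence of labels.
We write $\Pr_\sys(L)$ for the probability that a run from $s_I$ and the empty stack has its trace in $L$.

Given $\sys$ and a specification of $L$, the \emph{qualitative} problems ask whether $\Pr_\sys(L)=1$ and whether $\Pr_\sys(L)>0$.
The \emph{quantitative} problem asks to compare $\Pr_\sys(L)$ with a given rational number.
We always restrict $\Sigma$ to the labels of~$\sys$.

Let $\stay(s)$ be the probability that $\sys$, started in $s$ with one symbol on the stack, never pops this symbol.
It does not depend on the symbol, since only returns inspect the stack.
Let $\Sup=\set{s\mid\stay(s)>0}$.
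Deciding whether $s\notin\Sup$ is the \emph{almost-sure termination problem}, which is in \pspace~\cite{ekm06,ey09}.

\paragraph{Results Used}
We rely on the following theorems.
\begin{description}
\item[(F1)] Every language of infinite words that is definable in MSO with order and the matching relation is recognized by a DPSA~\cite{am04,lms04}.
\item[(F2)] Given a finite Markov chain with rational probabilities and an unambiguous Büchi automaton, the probability of acceptance is computable in polynomial time~\cite{bkkmw23}.
\item[(F3)] The first-order theory of the reals with a fixed number of quantifier alternations is in \pspace~\cite{renegar92}.
\item[(F4)] Deciding whether a recursive Markov chain satisfies an LTL formula almost surely is \exptime-hard~\cite{ey12}.
\end{description}

We also use two textbook results.
By the Perron--Frobenius theorem, the spectral radius $\rho(B)$ of an irreducible nonnegative matrix $B$ is a simple eigenvalue with positive left and right eigenvectors, and every proper principal submatrix has a smaller spectral radius.
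By Lévy's zero-one law, the conditional probability of an event, given the first $n$ moves of a random path, converges almost surely to the indicator of the event.

\section{Jumping Along Random Steps}
\label{sec:steps}

In this section we remove the stack from $\sys$ and from a VPA running alongside it.

We first ensure that $\sys$ never reads a return on the empty stack.
To this end, $\sys$ records in its state whether the stack is empty, saving this bit with every pushed symbol.
On the empty stack, it emits a fresh local copy of each return.
Specification automata treat the copy as they would treat the unmatched return, which preserves their runs on traces.
We will use unambiguity on traces only.
The value of $\stay$ is $1$ for states that record an empty stack, including $s_I$, and is unchanged for the others.

Let $T(s,X,s')$ be the set of transition sequences that start in $s$ with stack content $X$ and end by popping this $X$ and entering $s'$.
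For a transition sequence $t$, let $\pr(t)$ be the product of its probabilities.
The \emph{step chain} $\chain$ has the state set $\Sup$.
Its \emph{edges} from $s$ to $s'$ are
\begin{itemize}
\item the local transitions from $s$ to $s'$,
\item the call transitions from $s$ to $s'$, which stand for unmatched calls, and
\item the call transitions from $s$ to some $(s_1,X)$ followed by some $t\in T(s_1,X,s')$, which stand for blocks.
\end{itemize}
Such an edge $e$ has the probability $p(e)=\pr(e)\cdot\stay(s')/\stay(s)>0$.
There may be infinitely many edges.
A \emph{path} is a sequence of consecutive edges, and $p$ extends to finite paths by multiplication.
We include the short proof of the following known fact~\cite{ekm06,ey12,wgk23}.

\begin{lemma}
\label{lem:chain}
$\chain$ is a Markov chain.
Cutting a random run of $\sys$ at its steps yields a random path of $\chain$ from $s_I$.
\end{lemma}

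\begin{proof}
Start $\sys$ in $s\in\Sup$ and say that a run stays if it pops only symbols that it has pushed.
A run stays and has the first pieces $e_1,\dots,e_n$, ending in $s_n$, if and only if it begins with these transitions and stays from then on.
This event has probability $\pr(e_1)\cdots\pr(e_n)\stay(s_n)$.
So almost all staying runs are in $\Sup$ at every step, and dividing by $\stay(s)$ gives $p(e_1)\cdots p(e_n)$.
The case $n=1$ shows that the probabilities of the edges leaving $s$ sum to one.
Finally, $\stay(s_I)=1$.
\qed
\end{proof}

\begin{example}
Consider a procedure that calls itself twice with probability $\theta$ and otherwise returns.
It terminates almost surely if and only if $\theta\leq 1/2$.
Thus the property that every call returns holds almost surely for $\theta=1/3$ but not for $\theta=2/3$, although the transitions are the same.
Our results imply that $\Sup$ captures all such dependence of qualitative properties on the probabilities.
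\end{example}

Now let $\aut$ be a VPA with states $Q$.
A \emph{node over $s$} is a pair $(s,q)\in\Sup\times Q$.
For an edge $e$ from $s$ to $s'$, let $A_e[(s,q),(s',q')]$ be the number of runs of $\aut$ on the labels of $e$ from $q$ to $q'$.
All other entries of the matrix $A_e$ are zero.
These runs never inspect the stack content they start with, so they can be concatenated freely.
For a path $\pi=e_1\cdots e_n$, let $A_\pi=A_{e_1}\cdots A_{e_n}$.
The \emph{node graph} has an arc from $v$ to $v'$ if $A_e[v,v']>0$ for some $e$.

Call a set $V$ of nodes \emph{binary} if $A_e[v,v']\leq1$ for all $e$ and all $v,v'\in V$.
Once such a set is fixed, we restrict every $A_e$ to $V\times V$ and put
\[ W=\sum\nolimits_e p(e)A_e\enspace. \]
A \emph{sample} is a finite set of edges such that, for all $s$ and $s'$, its edges from $s$ to $s'$ have matrices with the same affine hull as all edges from $s$ to $s'$.

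\begin{example}
Suppose there is one state with one node, and $\aut$ checks that no block contains an error.
Correct blocks have the matrix $(1)$ and faulty ones have $(0)$.
Omitting the faulty blocks changes neither the node graph nor the linear span of the matrices, but it raises the probability of acceptance from $0$ to $1$.
The affine hull detects the omission.
\end{example}

\begin{lemma}
\label{lem:summary}
Given $\sys$, $\Sup$, and $\aut$, the node graph is computable in polynomial time.
Given also a binary set $V$, one can compute in polynomial time
\begin{enumerate}
\item the endpoints and matrices of the edges of a sample, and
\item an $\exists\forall$-formula over the reals whose only solution is $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{item} is a tuple $\kappa=(s,X,s',q,Y,q')$.
A \emph{derivation} of $\kappa$ consists of some $t\in T(s,X,s')$ and a run of $\aut$ on the labels of $t$ that starts in $q$ with stack content $Y$ and ends in $q'$.
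It begins with one transition of each automaton, and it continues as a verifying copy of~\cite{wz18} would:
\begin{itemize}
\item If $\ell(s)$ is a return, then the derivation ends.
\item If $\ell(s)$ is local and the transitions lead to $s_1$ and $q_1$, then it continues with a derivation of $(s_1,X,s',q_1,Y,q')$.
\item If $\ell(s)$ is a call and the transitions lead to $(s_1,X_1)$ and $(q_1,Y_1)$, then, for some $s_2$ and $q_2$, it continues with derivations of $(s_1,X_1,s_2,q_1,Y_1,q_2)$ and $(s_2,X,s',q_2,Y,q')$.
\end{itemize}
This is a context-free grammar of polynomial size, and the decomposition is unique.
Emptiness tests for its items yield the node graph.

Call an item \emph{relevant} if it occurs in the decomposition of a run on a block edge between two nodes of $V$.
The relevant items are found by trimming the grammar.
For $t\in T(s,X,s')$, let $N_t[q,Y,q']$ be the number of derivations of $(s,X,s',q,Y,q')$ with first component $t$ if this item is relevant, and zero otherwise.
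This number is at most one.
Otherwise, substituting two such derivations at an occurrence of the item would give two runs on one edge between the same nodes of $V$.

All items in a derivation of a relevant item are relevant.
So the three rules express $N_t$ as a constant, as a linear function of $N_{t_1}$, or as a bilinear function of $N_{t_1}$ and $N_{t_2}$, where $t_1$ and $t_2$ are the parts of $t$ after its first transition.
The function depends only on that transition and on the triples $(s,X,s')$ involved.
Likewise, the matrix of a block edge is a linear function of the corresponding $N_t$.

For the first claim, we keep a list of arrays $N_t$ for each triple $(s,X,s')$, initially empty.
We apply the rules to listed arrays and add a result whenever it lies outside the affine hull of the list for its triple.
Each list receives at most $|Q|^2|\Gamma|+1$ arrays, all with entries in $\set{0,1}$, so this takes polynomial time.
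The sequences $t$ themselves are not stored.
The rules are affine in each argument.
Hence, by induction on the length of $t$, every $N_t$ lies in the affine hull of the final list for its triple.
The sample consists of all edges of the first two kinds and of the block edges formed with listed arrays.

For the second claim, let $b_\kappa=\sum_t\pr(t)N_t[q,Y,q']\leq1$ for relevant $\kappa$.
The grammar translates into a system of polynomial equations with nonnegative coefficients.
Its $n$-th iterate from zero sums over the derivations of height at most $n$, so $b$ is its least nonnegative solution.
In the same way, the numbers $\sum_{t\in T(s,X,s')}\pr(t)$ form the least nonnegative solution of a polynomial system, and they determine $\stay$.
Each $\stay(s)\cdot W[(s,q),(s',q')]$ is an explicit polynomial in these two solutions.
One block of universal quantifiers expresses that they are least.
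\qed
\end{proof}

\section{Model Checking Unambiguous Automata is in \pspace}
\label{sec:unamb}

\begin{theorem}
\label{thm:unamb}
For pVPAs and unambiguous BVPAs, the qualitative problems are decidable in polynomial time if $\Sup$ is given.
The quantitative problem is in \pspace.
\end{theorem}

The set $\Sup$ cannot be dispensed with.
Indeed, $1-\stay(s)$ is the probability that a run from $s$ contains an unmatched return, which is a deterministic specification.
So the qualitative problem is polynomial-time Turing equivalent to almost-sure termination.

In Section~\ref{sec:matrices} we express acceptance probabilities by the matrices $A_e$.
In Section~\ref{sec:sample} we show that a sample determines which of them are zero and which are one.

\subsection{From Runs to Matrices}
\label{sec:matrices}

We first make acceptance visible at the steps.
Extend the states of $\aut$ by two bits $b$ and $c$, initially $0$.
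Let $f$ be the bit telling whether the state being entered is in $F$.
A local action sets $c:=f$ and $b:=b\vee f$.
A call pushes $b$ and sets both bits to $f$.
A return that pops $b'$ sets $c:=b\vee f$ and then $b:=b'\vee c$.
At each step, $c$ tells whether $F$ was visited since the previous step.
The update is deterministic and thus preserves unambiguity.
From now on, a node is \emph{accepting} if $c=1$, and a run is accepting if it visits accepting nodes at infinitely many steps.

Let $V$ be the set of nodes that are visited at a step by an accepting initial run on some path from $s_I$.
It is computable from the node graph.
Two runs on one finite path between the same nodes of $V$ could be completed to two accepting runs on one trace.
Hence $V$ is binary, and all $A_\pi$ have entries in $\set{0,1}$.
We identify runs with sequences of nodes in $V$.

For $v\in V$ over $s$, let $z_v$ be the probability that a random path from $s$ has an accepting run from $v$.
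A $0/1$ row vector $\mu$ supported on nodes over one state $s$ is \emph{simple} if every path from $s$ has at most one accepting run that starts in the support of $\mu$.
The unit vectors $u_v$ are simple, and so is the indicator $\iota$ of the initial nodes over $s_I$.
If $\mu$ is simple and $\pi$ starts in $s$, then $\mu A_\pi$ is simple.
Since there is at most one accepting run, probabilities add up:
\begin{equation}
\label{eq:cond}
\mu A_\pi z=\Pr(\text{there is an accepting run from $\mu$}\mid\text{the path begins with $\pi$})\enspace.
\end{equation}
In particular, $z=Wz$ and $\Pr_\sys(L(\aut))=\iota z$.

\subsection{From the Sample to the Step Chain}
\label{sec:sample}

Fix a sample, and let $\chain_0$ be the finite Markov chain that chooses uniformly among the sample edges leaving its current state.
Define $W^0$ and $z^0$ for $\chain_0$ as $W$ and $z$ were defined for $\chain$.
The paths of $\chain_0$ are paths of $\chain$, so \eqref{eq:cond} holds in $\chain_0$ with $z^0$ in place of $z$.
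An entry vanishes on a set of matrices if and only if it vanishes on their affine hull.
So $W$ and $W^0$ have the same graph.

Both chains admit the same sequences of states.
For a fixed such sequence, $\mu A_{e_1}\cdots A_{e_n}y$ is affine in each factor.
This gives the following \emph{transfer principle} for all vectors $\mu$ and $y$:
if $\mu A_\pi y=c$ for all paths $\pi$ from $s$ in one chain, then the same holds in the other chain.
It remains valid if every $A_e$ is replaced by its restriction $A^D_e$ to a set $D\subseteq V$.

We write $W_D$ for the restriction of $W$ to $D$.
The entries of $W^n=\sum_{|\pi|=n}p(\pi)A_\pi$ are at most one, so $\rho(W_D)\leq1$, and likewise for $W^0$.
A strongly connected component $D$ of the graph of $W$ is \emph{recurrent} in $\chain$ if $\rho(W_D)=1$, and similarly for $\chain_0$.
It is \emph{good} if it is recurrent and contains an accepting node.

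\begin{lemma}
\label{lem:zero}
The two chains have the same recurrent components.
Moreover, each of $z_v>0$ and $z^0_v>0$ holds if and only if a good component is reachable from~$v$.
\end{lemma}

\begin{proof}
We argue for $\chain$; the roles of the chains can be exchanged throughout.
Let $D$ be recurrent in $\chain$, let $y>0$ satisfy $W_Dy=y$, and let $v\in D$ lie over $s$.
As $\pi$ ranges over the paths from $s$, the number $u_vA^D_\pi y$ takes finitely many values.
Let $\pi_0$ attain the maximum $c\geq y_v>0$, and let $\mu=u_vA^D_{\pi_0}$.
Over the continuations $\pi$ of length $n$, the average of $\mu A^D_\pi y$ is $\mu W_D^ny=c$.
No term exceeds $c$, and each has positive probability.
Therefore
\begin{equation}
\label{eq:cut}
\mu A^D_\pi y=c\quad\text{for every continuation $\pi$ of $\pi_0$.}
\end{equation}
By the transfer principle, \eqref{eq:cut} holds in $\chain_0$.
Averaging there gives $\mu(W^0_D)^ny=c$ for all $n$, so $D$ is recurrent in $\chain_0$.

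Next, let $D'\subseteq V$ satisfy $\rho(W_{D'})<1$.
The expected number of runs of length $n$ inside $D'$ from a given node is a row sum of $W_{D'}^n$ and tends to zero.
So, almost surely, no run remains in $D'$ from some point on.
Consequently, almost surely every run ends up in a recurrent component.
Thus $z_v=0$ unless $v$ reaches a good one.

Conversely, let $D$ be good and $v\in D$.
By \eqref{eq:cut} and König's lemma, every infinite path that begins with $\pi_0$ has a run from $v$ inside $D$.
The non-accepting nodes of $D$ form a proper subset, whose spectral radius is therefore less than one.
So this run is almost surely accepting, and $z_v\geq p(\pi_0)>0$.
As $z=Wz$, positivity propagates to all nodes that reach $v$.
\qed
\end{proof}

Let $V^+$ be the common support of $z$ and $z^0$.

\begin{lemma}
\label{lem:one}
If $\mu$ is simple, then $\mu z=1$ if and only if $\mu z^0=1$.
\end{lemma}

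\begin{proof}
Let $\mu z^0=1$.
By \eqref{eq:cond}, we have $\mu A_\pi z^0=1$ for all paths $\pi$ of $\chain_0$ from the state of $\mu$.
By the transfer principle, the same holds for the paths of $\chain$.
Hence the support of $\mu A_\pi$ always meets $V^+$, and $\mu A_\pi z\geq\min_{v\in V^+}z_v>0$.
These conditional probabilities cannot converge to zero, so Lévy's law gives $\mu z=1$.
The converse is symmetric.
\qed
\end{proof}

\begin{lemma}
\label{lem:unique}
The good components are the bottom components of the graph restricted to $V^+$.
For each of them, $D$, a simple vector $\mu_D$ supported in $D$ with $\mu_Dz=1$ is computable in polynomial space.
The vector $z$ is the only solution of
\begin{equation}
\label{eq:system}
x_v=0\ \ (v\notin V^+),\qquad x_v=(Wx)_v\ \ (v\in V^+),\qquad \mu_Dx=1\ \ (D\text{ good})\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Let $D\subseteq V^+$ be recurrent.
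Write $z_D=W_Dz_D+r$, where $r\geq0$ is the contribution of the arcs that leave $D$.
Multiplying by a positive left eigenvector of $W_D$ gives $r=0$.
So no arc leads from $D$ to $V^+\setminus D$.
Every node of $V^+$ reaches a good component within $V^+$.
Hence, within $V^+$, the recurrent, the good, and the bottom components coincide.

Let $D$ be good and $v\in D$.
The conditional probabilities $u_vA_\pi z^0$ in $\chain_0$ take finitely many values and converge to one with positive probability.
So one of them equals one.
Let $\mu_D$ be the restriction of such a vector $u_vA_\pi$ to $V^+$.
It is simple and supported in $D$, and $\mu_Dz=1$ by Lemma~\ref{lem:one}.
To find it, we compute $z^0$ by (F2) and search the $0/1$ vectors reachable from $u_v$ under the sample matrices.
This takes polynomial space by Savitch's theorem.

Clearly, $z$ solves \eqref{eq:system}.
For any solution $x$ and good $D$, we have $x_D=W_Dx_D$.
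So $x_D$ is a multiple of $z_D$, and $\mu_Dx=1$ forces $x_D=z_D$.
On the rest of $V^+$ the spectral radius is less than one, so the remaining entries are determined as well.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:unamb}]
Compute $V$ and a sample by Lemma~\ref{lem:summary}.
For each choice of an initial node, the sample matrices define an unambiguous Büchi automaton with state set $V$ whose letters are the sample edges.
After turning the edges of $\chain_0$ into states, (F2) yields $z^0$ in polynomial time.
By Lemmas~\ref{lem:zero} and~\ref{lem:one}, the number $\iota z$ is zero, or one, exactly if $\iota z^0$ is.

For the quantitative problem, compute $\Sup$, $V^+$, and the $\mu_D$ in polynomial space.
The formula for $W$ from Lemma~\ref{lem:summary}, the system \eqref{eq:system}, and the comparison of $\iota x$ with the threshold form an $\exists\forall$-sentence of polynomial size.
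Now apply (F3).
\qed
\end{proof}

\section{Qualitative Model Checking for CaRet is \exptime-complete}
\label{sec:caret}

An $r$-ary \emph{modality} is an MSO formula $m(x,X_1,\dots,X_r)$ over the order, the matching relation, and predicates for calls, returns, and local actions.
For a finite set $\ops$ of modalities, the logic $\mathrm{TL}[\ops]$ is built from atomic propositions, Boolean connectives, and the modalities in $\ops$.
The formula $m(\psi_1,\dots,\psi_r)$ holds at $x$ if $m(x,X_1,\dots,X_r)$ is true when each $X_i$ is the set of positions satisfying $\psi_i$.
A word satisfies a formula if position $0$ does.

CaRet~\cite{aem04} has next and until operators along three successor relations: the linear one, the abstract one, which skips calls, and the one leading to the caller.
NWTL$^+$~\cite{aabeil08} also has past operators and operators along summary paths.
All these paths are MSO-definable, so both logics have the form $\mathrm{TL}[\ops]$.

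\begin{theorem}
\label{thm:caret}
For every fixed finite $\ops$, the qualitative problems for pVPAs and $\mathrm{TL}[\ops]$ are in \exptime, and the quantitative problem is in \expspace.
For CaRet and NWTL$^+$, the qualitative problems are \exptime-complete.
\end{theorem}

The idea is that the truth values of the subformulas form a unique annotation of the word.
We do determinize the automata that check it, but only one modality at a time, where the cost is constant.

\begin{lemma}
\label{lem:tl}
For every $\varphi\in\mathrm{TL}[\ops]$, an equivalent unambiguous BVPA can be constructed in time $\mathrm{poly}(|\Sigma|)\cdot2^{O(|\varphi|)}$.
\end{lemma}

\begin{proof}
First, every DPSA has an equivalent unambiguous BVPA.
Run the DPSA together with the marker.
Guess an even color $c$, either at the start or immediately after a step whose color exceeds $c$.
After the guess, block at steps whose color exceeds $c$, and visit an accepting state at steps of color $c$.
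In an accepting run the marker is correct, and $c$ is the largest color seen at infinitely many steps.
The guess takes place after the last step of larger color, or at the start if there is none.
So the accepting run is unique.

Treat Boolean connectives as modalities.
For a modality $m$, consider words in which every position carries its kind (call, return, or local) and bits for the sets $X_0,\dots,X_r$.
The condition $\forall x\,(x\in X_0\leftrightarrow m(x,X_1,\dots,X_r))$ is recognized by an unambiguous BVPA $\aut_m$, by (F1) and the previous paragraph.
This automaton is independent of $\varphi$ and $\Sigma$.

The automaton for $\varphi$ guesses, at each position, one bit per subformula.
It checks the bits of the atomic propositions against the letter and requires the bit of $\varphi$ to be set at position $0$.
For every subformula $m(\psi_1,\dots,\psi_r)$, it runs a copy of $\aut_m$ on the corresponding bits.
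The copies push and pop simultaneously, so they can share one stack.
A deterministic round-robin counter combines their Büchi conditions.
By induction on subformulas, the bits in an accepting run are the true ones.
The runs of all copies are then unique, and they exist if the word satisfies $\varphi$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:caret}]
The set $\Sup$ is computable in space polynomial in $|\sys|$, and hence in exponential time.
The upper bounds follow by applying Theorem~\ref{thm:unamb} to the automaton of Lemma~\ref{lem:tl}.
CaRet and NWTL$^+$ contain LTL and are closed under negation, so both qualitative problems are \exptime-hard by (F4).
\qed
\end{proof}

\section{Qualitative Model Checking for Jumping Automata is \exptime-complete}
\label{sec:aja}

The modalities of VLDL contain automata and are thus part of the input, so Theorem~\ref{thm:caret} does not apply to them.
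We now treat the more general one-way alternating jumping automata (1-AJAs)~\cite{bozzelli07}.

A 1-AJA $\aja$ has states $R$, initial states $I$, and a coloring $\Omega\colon R\to C$ with $C\subseteq\mathbb N$ and $|C|\leq|R|$.
For each state $q$ and letter $a$, it has a positive Boolean formula $\delta(q,a)$ over \emph{commands} $(d,q_1,q_2)\in\set{\rightarrow,\rightarrow_a}\times R\times R$.
We replace Boolean constants by sink states.
Acceptance is defined by a game.
In state $q$ at position $i$, Eve chooses a set of commands that satisfies $\delta(q,\alpha_i)$, and Adam picks one of them.
If $d={\rightarrow_a}$ and $\alpha_i$ is a matched call, then the play continues at the matching return in state $q_2$.
Otherwise, it continues at $i+1$ in state $q_1$.
Eve wins if the largest color seen infinitely often is even.
The \emph{type} of $\alpha$ is the set of states from which she wins at position $0$, and $\alpha$ is accepted if its type meets $I$.
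Weinert and Zimmermann~\cite{wz18} translate every VLDL formula into an equivalent 1-AJA with polynomially many states.

\begin{theorem}
\label{thm:aja}
For pVPAs and 1-AJAs, the qualitative problems are \exptime-complete, and the quantitative problem is in \expspace.
The same holds for VLDL.
\end{theorem}

Types propagate deterministically from right to left, but an infinite word has no right end from which to start.
We therefore look for one type that is sure to occur.
Everything else follows from it by propagation.

\subsection{From 1-AJAs to Matrices}

No play jumps over a step.
For a finite path $\pi$ of $\chain$ and $\tau\subseteq R$, let $f_\pi(\tau)$ be the set of states from which Eve can force the play on $\pi$ to arrive at the end of $\pi$ in a state of $\tau$.
Then $f_{\pi\pi'}=f_\pi\circ f_{\pi'}$, and $\type(\pi\beta)=f_\pi(\type(\beta))$ for every infinite continuation $\beta$.

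\begin{lemma}
\label{lem:eval}
One can construct a VPA of exponential size with a distinguished state for each $\tau\subseteq R$ and the following property.
On an edge $e$, it has exactly one run from $\tau$ to $\tau'$ if $\tau=f_e(\tau')$, and none otherwise.
\end{lemma}

\begin{proof}
The VPA runs the marker and keeps a subset of $R$.
The distinguished states are those in which the marker is in state $0$.
On a call that is declared matched, the VPA also pushes a guessed set, which it can pop only when that is its current set.
Each transition checks that the current set consists of those $q$ for which $\delta(q,a)$ is satisfied by the successful commands.
A command $(\rightarrow_a,q_1,q_2)$ at a call declared matched is successful if $q_2$ is in the pushed set.
In all other cases, a command is successful if $q_1$ is in the next set.

In a run on $e$ between distinguished states, the declarations of the marker are correct.
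Given the last set $\tau'$, all earlier sets and guesses are determined from right to left.
By backward induction, they are Eve's winning sets for the goal $\tau'$.
\qed
\end{proof}

Thus $V=\Sup\times2^R$ is binary, and Lemma~\ref{lem:summary} provides its node graph and a formula for $W$.
Let $z_{(s,\tau)}$ be the probability that a random path from $s$ has type $\tau$.
Splitting off the first edge gives $z=Wz$.

\subsection{From Certificates to Types}

Fix a bottom component $K$ of $\chain$ and a state $s\in K$.
A \emph{loop} is a nonempty path from $s$ to $s$.
The \emph{outcome} of a play on a loop is the pair $(q',c)$ of its last state and its largest color.
The \emph{summary} $[\pi]$ of a loop $\pi$ is the set of pairs $(q,\Theta)$, with $\Theta\subseteq R\times C$, such that Eve can force an outcome in $\Theta$ from $q$.
Finite games are determined, so Adam can force an outcome in $\Theta$ exactly if Eve cannot force one in its complement.

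By backward induction, $[\pi\pi']$ depends only on $[\pi]$ and $[\pi']$.
So the summaries form a finite semigroup $H$.
It may be doubly-exponentially large, and we never construct it.
Let $J$ be its minimal ideal.
We use a standard property of finite semigroups~\cite{pin86}:
\begin{equation}
\label{eq:ideal}
\text{for all $g\in J$ and $x\in H$ there are $h,h'\in H$ with $gxh=g=h'xg$.}
\end{equation}

A \emph{certificate} consists of a set $\tau\subseteq R$ and sets $\Theta_q\subseteq R\times C$ for all $q\in R$, subject to the following conditions.
Consider the graph on $R$ with a $c$-colored arc from $q$ to $q'$ for each $(q',c)\in\Theta_q$.
No arc may connect $\tau$ and $R\setminus\tau$ in either direction.
The largest color must be even on every cycle in $\tau$ and odd on every cycle in $R\setminus\tau$.

A loop \emph{fits} the certificate if Eve can force an outcome in $\Theta_q$ from every $q\in\tau$, and Adam can do so from every $q\notin\tau$.
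This depends only on the summary of the loop.
The certificate is \emph{robust} if there is a loop $w$ such that for every loop $u$ there is a loop $v$ for which $vuw$ fits.

\begin{lemma}
\label{lem:cert}
A robust certificate exists, and one can be found in time $\mathrm{poly}(|\sys|)\cdot2^{\mathrm{poly}(|\aja|)}$ if $\Sup$ is given.
\end{lemma}

\begin{proof}
Let $g\in J$.
Consider the finite parity game in which Eve moves from $q$ to some $(q,\Theta)\in g$, and Adam answers with some $(q',c)\in\Theta$, producing the color $c$ and moving to $q'$.
Let $\tau$ be the set of states from which Eve wins.
Fix positional winning strategies for both players on their regions~\cite{ej91}.
For $q\in\tau$, let $\Theta_q$ be Eve's choice.
For $q\notin\tau$, let $\Theta_q$ be the set of Adam's answers to all her possible moves from $q$.
The strategies are winning, so this is a certificate.

For $q\notin\tau$, the set $\Theta_q$ meets every set that Eve can force.
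So she cannot force its complement, and Adam can force $\Theta_q$.
Hence all loops with summary $g$ fit.
Let $w$ be one of them.
By \eqref{eq:ideal}, for every $u$ there is a $v$ with $[vuw]=g$.
So the certificate is robust.

There are exponentially many certificates, and we test each for robustness.
Extend the states of $\aja$ by the largest color seen so far, and let $\aja'$ be the disjoint union of one copy of this automaton for each $q\in R$.
Let $\Xi$ be the set of states of $\aja'$ that equals $\Theta_q$ in the copy for $q\in\tau$, and equals the complement of $\Theta_q$ in the copy for $q\notin\tau$.
Write $f'$ for the backward maps of $\aja'$.
A loop $\pi$ fits if and only if, for every $q$, the state $(q,\Omega(q))$ of the copy for $q$ belongs to $f'_\pi(\Xi)$ precisely when $q\in\tau$.

Since $\aja'$ has at most $|R|^3$ states, Lemmas~\ref{lem:summary} and~\ref{lem:eval} yield its node graph within the stated time.
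We have $\Xi_1=f'_\pi(\Xi_2)$ for some loop $\pi$ exactly if this graph has a nonempty walk from $(s,\Xi_1)$ to $(s,\Xi_2)$.
As $f'_{vuw}=f'_v\circ f'_u\circ f'_w$, the three quantifiers in the definition of robustness range over nodes of this graph and can be evaluated by reachability tests.
\qed
\end{proof}

\begin{lemma}
\label{lem:anchor}
Let $\tau$ be the set of a robust certificate.
Then almost every path from $s$ has infinitely many suffixes that start in $s$ and have type $\tau$.
\end{lemma}

\begin{proof}
An infinite concatenation of fitting loops has type $\tau$.
Indeed, from $q\in\tau$, Eve plays on each loop so as to force $\Theta_{q'}$, where $q'$ is the state in which the loop is entered.
The outcomes then follow a walk in the graph of the certificate within $\tau$, so she wins.
In the same way, Adam wins from $q\notin\tau$.
It thus suffices to show that almost every path has a suffix that is such a concatenation.

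Apply robustness to a loop $u$ with $[u]\in J$.
This gives a fitting loop $y=vuw$ whose summary $g$ lies in $J$.
By \eqref{eq:ideal}, for every $x\in\set{g}\cup gH$ we can fix a loop $v_x$ with $x[v_x]=g$.
Let $\varepsilon>0$ be the least of the finitely many probabilities $p(v_xy)$.

Almost surely, the path returns to $s$ infinitely often and contains $y$.
Make the first cut immediately before the first occurrence of $y$.
At any return to $s$ after this occurrence, the segment read since the cut has a summary $x\in\set{g}\cup gH$.
With probability at least $\varepsilon$, the path continues with $v_xy$.
In that case we cut between $v_x$ and $y$.
Otherwise, we try again at a later return to $s$.
Almost surely some attempt succeeds.
The completed segment has summary $g$ and hence fits, and the new segment again begins with $y$.
Repeating the argument yields infinitely many cuts almost surely.
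\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:aja}]
Compute $\Sup$.
For each bottom component $K$ of $\chain$, choose $s_K\in K$ and a robust certificate with set $\tau_K$.
Call the node $(s_K,\tau_K)$ an \emph{anchor}.
Let $V^+$ be the set of nodes that reach an anchor in the node graph.
We claim that $V^+$ is the support of $z$.

By Lemma~\ref{lem:anchor} and the Markov property, $z$ is positive at the anchors.
As $z=Wz$, it is positive on $V^+$.
Conversely, the states of a path together with the types of its suffixes form a walk in the node graph.
Almost every path reaches some $s_K$, so by Lemma~\ref{lem:anchor} this walk almost surely visits an anchor.
Hence $z_v>0$ implies $v\in V^+$.

Thus the probability of acceptance is one if every $(s_I,\tau)\in V^+$ satisfies $\tau\cap I\neq\emptyset$, and only then.
It is positive exactly if some such node does.
Both conditions are decided in exponential time.

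For the quantitative problem, we show that $z$ is the only solution of
\[
x=Wx,\qquad x_v=0\ \ (v\notin V^+),\qquad \sum\nolimits_\tau x_{(s_K,\tau)}=1\ \ \text{for all $K$}\enspace.
\]
Let $D$ be the set of nodes of $V^+$ over $K$.
No arc leads from $D$ to $V^+\setminus D$, so $x_D=W_Dx_D$.
Let $\nu>0$ be the stationary distribution of $\chain$ on $K$, and put $y_{(s,\tau)}=\nu(s)$.
For every edge $e$, each column of $A_e$ over the target of $e$ contains exactly one $1$.
Moreover, $D$ is closed under predecessors over $K$.
Hence $y^{\top}W_D=y^{\top}$.

It follows that $B[v',v]=y_vW[v,v']/y_{v'}$ defines a stochastic matrix on $D$, which reverses the arcs.
Every node of $D$ is reachable in $B$ from the anchor.
Also, $(y_vz_v)_{v\in D}$ is a strictly positive stationary vector, so $B$ has no transient states.
Therefore $B$ and $W_D$ are irreducible.
So $x_D$ is a multiple of $z_D$, and the last equation forces $x_D=z_D$.

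The restriction of $W$ to the nodes over transient states of $\chain$ has spectral radius less than one, since the entries of its $n$-th power are bounded by the probability of remaining in these states for $n$ edges.
So $x=z$.
Together with Lemma~\ref{lem:summary}, we obtain an $\exists\forall$-sentence of exponential size that compares $\sum_{\tau\cap I\neq\emptyset}x_{(s_I,\tau)}$ with the threshold.
By (F3), it is decidable in exponential space.

The upper bounds carry over to VLDL by its translation into 1-AJAs.
LTL embeds into VLDL in linear time~\cite{wz18} and into alternating automata without jumps in polynomial time, so hardness follows from (F4).
\qed
\end{proof}

\section{Conclusion}

We have shown that almost-sure model checking of probabilistic recursive programs is no harder for CaRet, NWTL$^+$, VLDL, and 1-AJAs than it is for LTL.
Table~\ref{tab:results} compares our results with the bounds that follow from determinization.

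\begin{table}[h]
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{c|}{Via~\cite{wgk23}} & \multicolumn{2}{c}{This work}\\
Specification & qualitative & quantitative & qualitative & quantitative\\\hline
Unamb.\ BVPA & \exptime & \expspace & \pspace & \pspace\\
CaRet, NWTL$^+$ & \twoexp & \twoexpspace & \exptime-c. & \expspace\\
1-AJA, VLDL & \twoexp & \twoexpspace & \exptime-c. & \expspace
\end{tabular}
\medskip
\caption{Model checking pVPAs. Entries are upper bounds, and ``c.'' marks completeness.}
\label{tab:results}
\end{table}

All our algorithms use space polynomial in the size of the system.
Once $\Sup$ is known, the qualitative ones also use time polynomial in that size.
This applies, for instance, to single-exit recursive Markov chains, for which almost-sure termination is decidable in polynomial time~\cite{ey09}.

We have not determined the exact complexity of the quantitative problem.
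It lies between \exptime and \expspace, a gap that is already present for LTL.
It also remains open whether Theorem~\ref{thm:aja} extends to two-way jumping automata, whose types no longer propagate in one direction.
Finally, we expect Theorem~\ref{thm:caret} to cover all of POTL once the pop moves of operator precedence automata are made visible, but we have not worked out this reduction.

\end{document}
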